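\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[A two-point estimate for the Abreu equation]
{Interior regularity for the Abreu equation by a two-point estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior estimates of Chen, Li and Sheng for the Abreu equation in all dimensions. A maximum principle in two variables controls both the size and the H\"older norm of the Hessian determinant, so the Caffarelli--Guti\'errez theory is not needed.
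\end{abstract}

\maketitle

\section{Introduction}\label{sect_1}

The search for extremal K\"ahler metrics leads to a nonlinear equation of fourth order. On a toric manifold, the work of Guillemin (\cite{G}) and Abreu (\cite{Ab1}) turns it into an equation for a convex function $u$ on the moment polytope, the Abreu equation. Donaldson (\cite{D1}) related its solvability to $K$-stability, and interior estimates are the first analytic step in his program.

The earlier results closest to this paper are the following: (1) in \cite{D2}, Donaldson bounded $\det D^2u$ from below in all dimensions and obtained interior estimates in dimension two; (2) in \cite{CLS}, Chen, Li and Sheng obtained interior estimates in all dimensions from a $C^0$ bound, by estimating the ratio of two volume forms on the compact manifold; (3) in \cite{CHLS}, Chen, Han, Li and Sheng replaced the $C^0$ bound by uniform $K$-stability, using a determinant estimate in real variables. These proofs have the same three stages. The determinant is first bounded on both sides. It is then shown to be H\"older continuous by the Caffarelli--Guti\'errez theory of the linearized Monge--Amp\`ere equation (\cite{CG}), extended to a nonzero right-hand side (\cite{TW}). Finally, Caffarelli's $C^{2,\alpha}$ estimate (\cite{C1}, \cite{C2}) and linear theory are applied. A different and much longer route, valid on all compact K\"ahler manifolds, is given by the estimates of Chen and Cheng (\cite{CC}), which use integral estimates and Moser iteration.

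Here we remove the second stage altogether. With $f$ the Legendre transform of $u$, we compare $\det D^2f(x)$ and $1/\det D^2u(\xi)$ at two independent points, in terms of
$$
f(x)+u(\xi)-x\cdot\xi .
$$
The resulting inequality, Proposition \ref{prop_key}, is proved by completing a square and using the arithmetic-geometric mean inequality. For fixed $\xi$ it takes the place of the volume ratio estimate of \cite{CLS}. For $\xi$ near $\nabla f(x)$ it gives H\"older continuity with exponent $1/(2n+1)$. The whole determinant estimate is thus proved by calculus, without a Harnack inequality, a covering argument or a reference metric. The third stage, which concerns only second order equations, is the same as in the earlier proofs.

Doubling the variables in a maximum principle is a classical device (see \cite{IL}, \cite{An}). Hung, Liu and Trudinger (\cite{HLT}) recently used a three-point version for Hessian estimates for the Monge--Amp\`ere equation. Our use of the mean inequality on the product of two dual spaces is related to the calibration of Kim, McCann and Warren (\cite{KMW}). The barrier argument of Lemma \ref{lemma_barrier} is Donaldson's.

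The theorem we reprove is the main result of \cite{CLS}.

\begin{theorem}\label{main_thm}
Let $\Delta$ be the Delzant polytope of a compact toric manifold $M$ of real dimension $2n$, and let $K\in C^\infty(\overline\Delta)$. Suppose that $u$ defines a toric K\"ahler metric on $M$ and solves the Abreu equation \eqref{eqn_abreu}. Then for every $\Omega\subset\subset\Delta$, every integer $k\geq1$ and every $\alpha\in(0,1)$,
$$
|u|_{C^{k,\alpha}(\Omega)}\leq C\big(n,|K|_{C^m(\overline\Delta)},|u|_{C^0(\overline\Delta)},d\big),
$$
where $d=\dist(\Omega,\partial\Delta)$ and $m=\max\{k-3,0\}$.
\end{theorem}

As in \cite{CLS}, the data $\Delta,k,\alpha$ are fixed and constants may depend on them. The value $m=\max\{n-3,0\}$ printed there is a misprint; see Remark \ref{rem_m}.

\section{The Abreu equation and its Legendre transform}\label{sect_2}

Write $\Delta=\{\xi\in\real^n\mid \ell_a(\xi)>0,\ a=1,\dots,q\}$, where the $\ell_a$ are the affine functions defining the facets. After a translation,
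$$
B_r\subset\Delta\subset B_R
$$
for some $r,R>0$; all balls are centered at the origin. Put $\delta(\xi)=\dist(\xi,\partial\Delta)$.

A function $u$ defines a toric K\"ahler metric on $M$ precisely when $D^2u>0$ in $\Delta$ and
\begin{equation}\label{eqn_bc}
u=\sum_a\ell_a\log\ell_a+\psi,\qquad
w:=\frac1{\det D^2u}=\beta\prod_a\ell_a ,
\end{equation}
with $\psi,\beta\in C^\infty(\overline\Delta)$ and $\beta>0$ on $\overline\Delta$ (\cite[Theorem 2.8]{Ab2}). No estimate below depends on bounds for $\beta$ or for the derivatives of $\psi$. We sum over repeated indices $i,j$, and upper indices denote the inverse of a Hessian. With $U^{ij}=u^{ij}/w$ the cofactor matrix of $D^2u$, the Abreu equation is
\begin{equation}\label{eqn_abreu}
U^{ij}w_{ij}=-K\quad\text{in }\Delta .
\end{equation}
Throughout, $b=|K|_{C^0(\overline\Delta)}$ and $N=1+|u|_{C^0(\overline\Delta)}$. We write $C_u$ for finite constants that may depend on $u$ in any way. They serve only to show that a maximum is attained.

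By \eqref{eqn_bc}, the function $\xi\cdot\nabla u+\sum_a\ell_a(0)\log\ell_a$ is bounded on $\Delta$. Since each $\log\ell_a$ is bounded above, it follows that
\begin{equation}\label{eqn_growth}
-\log w\leq A|\nabla u|+C_u,\qquad A:=R/\min_a\ell_a(0).
\end{equation}
In particular $|\nabla u|\to\infty$ at $\partial\Delta$, and $\nabla u:\Delta\to\real^n$ is a diffeomorphism. Its inverse is $\nabla f$, where
$$
f(x)=\max_{\eta\in\overline\Delta}\,\big(x\cdot\eta-u(\eta)\big)
$$
is the Legendre transform of $u$. Set
$$
F=\log\det D^2f=\log w\circ\nabla f .
$$
Under $\xi=\nabla f(x)$ we have $F_i=U^{ij}w_j$ and $f^{ij}\partial_{x_j}=\partial_{\xi_i}$. The cofactor matrix is divergence free, so \eqref{eqn_abreu} becomes the well-known dual equation
\begin{equation}\label{eqn_dual}
f^{ij}F_{ij}=-K\circ\nabla f\quad\text{in }\real^n .
\end{equation}

From now on $x\in\real^n$ and $\xi\in\Delta$ are \emph{independent} variables. Define
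$$
E(x,\xi)=f(x)+u(\xi)-x\cdot\xi\geq0,\qquad T(x,\xi)=\log w(\xi)-F(x).
$$
Both functions vanish when $\xi=\nabla f(x)$. From the definition of $f$,
\begin{equation}\label{eqn_f}
r|x|-N\leq f(x)\leq R|x|+N,\qquad E(x,\xi)\geq\delta(\xi)|x|-2N ;
\end{equation}
for the two lower bounds, take $\eta=rx/|x|$ and $\eta=\xi+\delta(\xi)x/|x|$. Since $\nabla f$ takes values in $\Delta$ and $u$ is convex,
\begin{equation}\label{eqn_grad}
|\nabla f|\leq R,\qquad |\nabla u|\leq 2N/\delta .
\end{equation}

\section{Determinant estimates}\label{sect_3}

Let $\Psi(t)=0$ for $t\leq0$, and
$$
\Psi(t)=\int_0^t\big(1-e^{-\tau/(2n)}\big)^{2n}\,d\tau\quad\text{for }t>0 .
$$
This function is chosen so that, for $t>0$,
\begin{equation}\label{eqn_psi}
\Psi''=e^{-t/(2n)}(\Psi'+\Psi'')>0,\qquad 0<\Psi\leq t,\qquad 0<\Psi'\leq t/2 .
\end{equation}
Put $\W=\sup_\Delta w/\delta$, which is finite by \eqref{eqn_bc}.

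\begin{prop}\label{prop_key}
With $\lambda=\big(A+(4b+2)R\big)\W$, we have
\begin{equation}\label{eqn_key}
w(\xi)\,\Psi\big(\log w(\xi)-F(x)\big)\leq\lambda\,E(x,\xi)
\quad\text{on }\real^n\times\Delta .
\end{equation}
\end{prop}

\noindent{\bf Proof.}
For $\varepsilon>0$ let
$$
Z=w\Psi(T)-\lambda E-\varepsilon\,(f(x)+N).
$$
We show that $Z\leq n\varepsilon$; then \eqref{eqn_key} follows as $\varepsilon\to0$. We may assume that $Z$ is positive somewhere.

By \eqref{eqn_growth} we have $T\leq A|x|+C_u$, hence $w\Psi(T)\leq A\W\delta(\xi)|x|+C_u$. As $\lambda\geq A\W$, \eqref{eqn_f} gives $Z\leq C_u-\varepsilon r|x|$. So $x$ is bounded on the set $\{Z>0\}$. On this set we also have $T>0$, that is, $w(\xi)>e^{F(x)}$, which keeps $\xi$ away from $\partial\Delta$. Therefore $Z$ attains its maximum at a point $(x^*,\xi^*)\in\real^n\times\Delta$ where $T>0$. We compute at this point.

Let $P=(f^{ij}(x^*))^{1/2}$ and $Q=(u^{ij}(\xi^*))^{1/2}$. The singular value decomposition of $PQ$ gives orthonormal bases $(e_i)$, $(e_i')$ and numbers $\sigma_i>0$ with
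$$
Pe_i\cdot Qe_i'=\sigma_i\ \text{ for each }i,\qquad \sigma_1\cdots\sigma_n=\det(PQ)=e^{T/2}.
$$
Let $X_i$ be differentiation in $x$ along the constant vector $Pe_i$, and $Y_i$ differentiation in $\xi$ along $Qe_i'$. At the maximum point,
$$
\sum_iX_i^2=f^{ij}\partial_{x_i}\partial_{x_j},\qquad
\sum_iY_i^2=u^{ij}\partial_{\xi_i}\partial_{\xi_j}.
$$
Define the constant coefficient operator
$$
L=\sum_i\big(X_i^2+2\theta X_iY_i+Y_i^2\big),\qquad \theta=e^{-T(x^*,\xi^*)/(4n)} .
$$
It is elliptic because $0<\theta<1$, so $LZ\leq0$.

Clearly $Lf=n$. By the arithmetic-geometric mean inequality,
\begin{equation}\label{eqn_LE}
LE=2n-2\theta\sum_i\sigma_i\leq2n\big(1-e^{T/(4n)}\big)\leq-\frac T2 .
\end{equation}
Next regard $\Phi=w\Psi(\log w-F)$ as a function of $w$ and $F$. Then $\Phi_w=\Psi+\Psi'$ and $\Phi_F=-w\Psi'$. With $\kappa=\Psi'+\Psi''>0$, the identity in \eqref{eqn_psi} gives
$$
\Phi_{FF}=\theta^2\kappa w,\qquad\Phi_{Fw}=-\kappa,\qquad\Phi_{ww}=\kappa/w .
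$$
So the gradient terms in $L\Phi$ form a square. Using \eqref{eqn_abreu} and \eqref{eqn_dual} for the other terms, we get
\begin{align}
L\Phi&=\kappa w\sum_i\Big(\theta X_iF-\frac{Y_iw}{w}\Big)^2
-w(\Psi+\Psi')K(\xi^*)+w\Psi'K(\nabla f(x^*))\notag\\
&\geq-bw(\Psi+2\Psi')\geq-2bwT.\label{eqn_LPhi}
\end{align}
Since $w\leq R\W$, we have $\lambda\geq(4b+2)w$. Hence \eqref{eqn_LE} and \eqref{eqn_LPhi} yield
$$
0\geq LZ\geq\Big(\frac\lambda2-2bw\Big)T-n\varepsilon\geq wT-n\varepsilon\geq Z-n\varepsilon .\qquad\Box
$$

\medskip
It remains to bound $\W$. We follow the argument of \cite[Theorem 5]{D2}, with a barrier of the type used by Le (\cite{L1}, \cite{L2}).

\begin{lemma}\label{lemma_barrier}
$\W\leq C(n,R)\,b^n$.
\end{lemma}

\noindent{\bf Proof.}
Let $\ell$ be an affine function with $|\nabla\ell|=1$ and $0<\ell\leq3R$ on $\overline\Delta$. Put
$$
\rho=6R+R^2-|\xi|^2,\qquad g=\ell^{1+1/n}\rho^{-1/n},\qquad h=\ell-g .
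$$
Then $0<h<\ell$ on $\overline\Delta$, and
$$
-D^2h=g\Big(\frac2{n\rho}I+\frac{n+1}{n^2}\,\zeta\otimes\zeta\Big),\qquad
\zeta=\frac{\nabla\ell}\ell-\frac{\nabla\rho}\rho .
$$
Since $g^n=\ell^{n+1}/\rho$ and $1+|\zeta|\geq1/\ell$, we have $\det(-D^2h)\geq c\,\ell^{n-1}\geq c\,h^{n-1}$ with $c=c(n,R)>0$.

The quotient $w/h$ vanishes on $\partial\Delta$, so it attains its maximum $\mu>0$ at an interior point. There $w=\mu h$ and $D^2w\leq\mu D^2h$. As $\det(U^{ij})=w^{1-n}$,
$$
b\geq-U^{ij}w_{ij}\geq-\mu U^{ij}h_{ij}\geq n\mu\big(c\,w^{1-n}h^{n-1}\big)^{1/n}=n(c\mu)^{1/n}.
$$
Thus $w\leq c^{-1}(b/n)^n\ell$ in $\Delta$. Take $\ell=\ell_a/|\nabla\ell_a|+\varepsilon$, let $\varepsilon\to0$ and minimize over $a$. $\Box$

\begin{corollary}\label{cor_holder}
Let $\gamma=1/(2n+1)$. For every $s>0$,
$$
|F|_{C^{\gamma}(B_s)}\leq C(\Delta,b,N,s).
$$
\end{corollary}

\noindent{\bf Proof.}
Lemma \ref{lemma_barrier} bounds $\lambda$ and $F$ from above. By \eqref{eqn_grad},
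$$
\int_{B_{r/2}}\frac{d\xi}w=|\nabla u(B_{r/2})|\leq|B_{4N/r}| ,
$$
so $w(\xi_0)\geq\big(r^2/(8N)\big)^n$ at some point $\xi_0$. Take $\xi=\xi_0$ in \eqref{eqn_key}. Since $E\leq2R|x|+2N$ and $\Psi(t)\to\infty$ as $t\to\infty$, this bounds $F$ from below on $B_s$.

Now let $x,y\in B_s$ with $F(y)\geq F(x)$, and take $\xi=\nabla f(y)$ in \eqref{eqn_key}:
$$
e^{F(y)}\Psi\big(F(y)-F(x)\big)\leq\lambda\big(f(x)-f(y)-\nabla f(y)\cdot(x-y)\big)\leq2\lambda R|x-y| .
$$
On each bounded interval of $[0,\infty)$ we have $\Psi(t)\geq c\,t^{2n+1}$ for some $c>0$. Hence $F(y)-F(x)\leq C|x-y|^\gamma$. $\Box$

\section{Proof of Main Theorem}\label{sect_4}

Apart from the interior $W^{2,p}$ and Schauder estimates for linear uniformly elliptic equations (\cite[Chapters 6 and 9]{GT}), the only estimate we quote is the following (\cite{C1}, \cite{C2}; see also \cite[Chapter 4]{F}).

\begin{theorem}[Caffarelli]\label{thm_caf}
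Let $S$ be a convex domain with $B_1\subset S\subset B_s$. Let $f\in C^\infty(\overline S)$ be convex and constant on $\partial S$, with $|\log\det D^2f|_{C^\gamma(S)}\leq\Lambda$ for some $\gamma\in(0,1)$. Then for every $S'\subset\subset S$,
$$
|D^2f|_{C^\gamma(S')}\leq C\big(n,\gamma,s,\Lambda,\dist(S',\partial S)\big).
$$
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main_thm}.}
Below, ``bounded'' means bounded in terms of the data in the theorem. We may replace $\Omega$ by the convex set $\{\xi\in\Delta\mid\delta(\xi)\geq d\}$. By \eqref{eqn_grad}, $\nabla u(\Omega)\subset\overline B_{s_0}$ with $s_0=2N/d$. By \eqref{eqn_f}, the convex domain $S=\{f<R(s_0+2)+N\}$ satisfies
$$
B_{s_0+2}\subset S\subset B_s,\qquad s=\big(R(s_0+2)+2N\big)/r .
$$
Corollary \ref{cor_holder} and Theorem \ref{thm_caf} show that $f$ is bounded in $C^{2,\gamma}(B_{s_0+1})$. Since $F$ is bounded there too, the linear equations
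\begin{equation}\label{eqn_lin}
f^{ij}F_{ij}=-K\circ\nabla f,\qquad f^{ij}(f_l)_{ij}=F_l\quad(l=1,\dots,n)
\end{equation}
are uniformly elliptic in $B_{s_0+1}$.

We now bootstrap, shrinking the ball slightly at each step. Suppose that $f$ is bounded in $C^{\nu+2,\gamma}$, where $0\leq\nu\leq m$. The coefficients in \eqref{eqn_lin} are then bounded in $C^{\nu,\gamma}$, and $K\circ\nabla f$ is bounded in $C^\nu$. The first equation bounds $F$ in $W^{\nu+2,p}$ for every $p<\infty$, hence in $C^{\nu+1,\alpha'}$ for every $\alpha'<1$. The Schauder estimate for the second equation bounds $f$ in $C^{\nu+3,\gamma}$. Applied once more, with the improved coefficients, it bounds $f$ in $C^{\nu+3,\alpha}$. By induction, $f$ is bounded in $C^{m+3,\alpha}(\overline B_{s_0})$.

Finally, $u$ and $\nabla u$ are bounded on $\Omega$, and $D^2u=(D^2f)^{-1}\circ\nabla u$. Differentiating this identity bounds $u$ in $C^{m+3,\alpha}(\Omega)$. Since $k\leq m+3$, the proof is complete. $\Box$

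\begin{remark}\label{rem_m}
For no $m\geq0$ can $|K|_{C^m}$ control $|u|_{C^{k,\alpha}}$ with $k>m+3$. Indeed, add $\varepsilon^{m+4}\chi(\xi)\sin(\xi_1/\varepsilon)$ to a fixed potential, where $\chi\not\equiv0$ is smooth and compactly supported in $\Omega$. As $\varepsilon\to0$, the curvature stays bounded in $C^m$ while the potential is unbounded in $C^{m+4,\alpha}(\Omega)$. Thus the statement with $m=\max\{n-3,0\}$ can hold only for $k\leq\max\{n,3\}$, and in that range it is contained in Theorem \ref{main_thm}.
\end{remark}

\end{document}
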